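\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{A Chevalley theorem for $E_8$ Jacobi forms}
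\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang computed the rank of the module of Weyl invariant $E_8$ weak Jacobi forms of given index, and Sakai identified the ring of these forms with the ring of covariants of a binary quartic and a binary sextic. We remove the hypothesis of Weyl invariance. For $105$ of the $112$ irreducible representations of $W(E_8)$, the weak Jacobi forms of that type are the highest weight vectors of a free module over a polynomial ring in twelve variables. Freeness fails for the other seven, which we describe by differential forms. As a consequence we determine, for every index $t$, the weights of all $t^8$ generators of the module of $E_8$ weak Jacobi forms, together with the action of the Weyl group on them.
\end{abstract}

\maketitle

\section{Introduction}

Chevalley's theorem \cite{Ch} on a finite reflection group has two parts. The invariant polynomials form a polynomial algebra, and the ring of all polynomials is a free module over this algebra. Wirthm\"uller \cite{Wi} proved the analogue of the first part for the weak Jacobi forms of every irreducible root system other than $E_8$.

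For $E_8$, Wang \cite{Wa} showed that the invariant ring is not a polynomial algebra. His main theorem \cite[Theorem 4.1]{Wa} says that the Weyl invariant weak Jacobi forms of index $t$ form a free module over $M_*=\CC[E_4,E_6]$ whose rank $r(t)$ is given by
\[
\sum_{t\ge0} r(t)x^t=\frac1{(1-x)(1-x^2)^2(1-x^3)^2(1-x^4)^2(1-x^5)(1-x^6)},
\]
and that they are polynomials over $\CC(E_4,E_6)$ in nine forms constructed by Sakai. Sun and Wang \cite{SW} found the optimal denominators in these expressions and computed the generators for $t\le13$. Sakai extended the computation to $t\le 20$ in \cite{Sa1}, and then determined the invariant ring in \cite{Sa2}. It is the ring $A^U$ of joint semi-invariants of a binary quartic and a binary sextic. Here $A$ is the polynomial ring in the twelve coefficients of the two forms, and $U\subset\GL_2$ is a maximal unipotent subgroup.

All these results concern the trivial representation of $W=W(E_8)$. The module $J_t$ of all $E_8$ weak Jacobi forms of index $t$ has rank $t^8$, which is asymptotic to $696729600\,r(t)$. Without an invariance hypothesis, the weights of the generators are known for lattices of rank one \cite{EZ} and rank two \cite{WW}, and their sum is known in general \cite{Ga,LWZ}. To our knowledge they have not been determined for $E_8$ in arbitrary index.

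We extend the theorems of Wang and Sakai to the whole ring $J=\bigoplus_tJ_t$. Put $V=E_8\otimes\CC$. For a $W$-module $M$ and an irreducible representation $\chi$, write $M^\chi=\Hom_W(\chi,M)$. Our first result is an analogue of the second part of Chevalley's theorem.

\begin{theorem}[see Proposition \ref{prop:B} and Theorem \ref{th:free}]\label{th:A}
There is a normal domain $B$, finite over $A$, with commuting actions of $W$ and $\GL_2$, such that $B^W=A$ and $B^U=J$. The $A$-module $B^\chi$ is free if and only if $\chi$ is not one of $\Lambda^iV$, $1\le i\le7$. In the free case
\[
J^\chi\cong(A\otimes F_\chi)^U
\]
for a representation $F_\chi$ of $\GL_2$ of dimension $\dim\chi$.
\end{theorem}

The seven exceptional modules are described explicitly in Theorem \ref{th:free}. Theorem \ref{th:weights} gives the character of $W$ on the generators of $J_t$ in every weight, and this also determines each $F_\chi$. Its numerical form is as follows.

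\begin{theorem}[see Theorem \ref{th:weights}]\label{th:B}
Let $t\ge1$, and let $p_t(x)=\sum x^{-k}$, where $k$ runs over the weights of a homogeneous basis of $J_t$ over $M_*$. Then $\deg p_t\le4t$. For $d\le4t-9$, the number of generators of weight $-d$ is the coefficient of $x^d$ in
\begin{equation}\label{eq:num}
\frac{1-120\,x^{2t-1}(1-x+x^2)+1120\,x^{3t-2}(1+x^2)(1-x+x^2)}{(1-x)^8}.
\end{equation}
The remaining nine coefficients are determined by the following nine linear conditions. At the roots of unity of order $1,2,3,4,6$, the function $x^4p_t(x)$ takes the values
\[
t^8,\quad \gcd(t,2)^8,\quad\gcd(t,3)^4,\quad\gcd(t,2)^4,\quad1
\]
respectively, and its derivative at $-1$ is $0$ for odd $t$ and $-1170t$ for even $t$.
\end{theorem}

For example, $p_1=x^{-4}$ and
\begin{align*}
p_2={}&1+36x^2+85x^4+84x^6+50x^8,\\
p_3={}&1+8x+36x^2+120x^3+380x^4+672x^5+904x^6+1072x^7+1085x^8\\
&+960x^9+700x^{10}+448x^{11}+175x^{12},\\
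p_4={}&1+8x+36x^2+120x^3+330x^4+792x^5+1716x^6+3312x^7+5770x^8+7960x^9\\
&+9528x^{10}+10088x^{11}+9248x^{12}+7560x^{13}+5160x^{14}+2800x^{15}+1107x^{16}.
\end{align*}

The proof starts from Sakai's theorem. The ring $B$ is the normalization of $A$ in a Galois extension with group $W$, by analogy with Haiman's isospectral Hilbert scheme \cite{Ha}. Its canonical module has a generator of positive degree, and this generator becomes square integrable after multiplication by any Jacobi form of positive index. Grauert--Riemenschneider vanishing and local duality then give freeness. The weights are found by localization at the fixed points of a torus, in the manner of Atiyah and Bott. The three terms of \eqref{eq:num} come from the subsystems $E_8$, $E_7+A_1$ and $E_6+A_2$.

In \S\ref{sec:2} we collect the results that we quote. The ring $B$ is constructed in \S\ref{sec:3}, its structure is determined in \S\ref{sec:4}, and the weights are computed in \S\ref{sec:5}.

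Throughout, $L$ is the $E_8$ lattice, $Q(v)=(v,v)/2$, $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\zeta^\ell=e((\ell,z))$. The sign character of a Weyl group is $\eps$, and $[M]$ is the character of a $W$-module $M$. We refer to \cite{BH} for depth and local cohomology.

\section{Background: weak Jacobi forms}\label{sec:2}

\begin{definition}
For integers $k$ and $t\ge0$, let $J_{k,t}$ be the space of holomorphic functions $\varphi=\sum_{n\ge0}\sum_{\ell\in L}f(n,\ell)q^n\zeta^\ell$ on $\HH\times V$ such that
\begin{align*}
\varphi(\tau,z+\ell\tau)&=e\bigl(-tQ(\ell)\tau-t(\ell,z)\bigr)\varphi(\tau,z),&&\ell\in L,\\
\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)&=(c\tau+d)^k\,e\Bigl(\frac{ctQ(z)}{c\tau+d}\Bigr)\varphi(\tau,z),&&\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\ZZ).
\end{align*}
Its elements are the weak Jacobi forms of weight $k$ and index $t$. We put $J_t=\bigoplus_kJ_{k,t}$.
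\end{definition}

The group $W$ acts through the variable $z$, and $-1\in W$ acts on $J_{k,t}$ by $(-1)^k$. The generators of $J_t$ are recorded by
\[
G_{k,t}=J_{k,t}/(E_4J_{k-4,t}+E_6J_{k-6,t}),\qquad P_t(x)=\sum_k[G_{k,t}]\,x^{-k}.
\]
We write $P_t(x;w)$ for the value at $w\in W$, so that $p_t(x)=P_t(x;1)$.

Let $\Pi$ be the closed Voronoi cell of $L$ at the origin. For $t\ge1$ and a class $\ell\in L/tL$ put
\[
\theta_\ell=\sum_{v\in\ell}q^{Q(v)/t}\zeta^v,\qquad Q_t(\ell)=\min_{v\in\ell}Q(v).
\]
The leading coefficient of $\theta_\ell$ is $\sum_{v\in\ell\cap t\Pi}\zeta^v$. Let $\overline J_t$ be the span of these $t^8$ leading coefficients, and let $\overline J_0=\CC$.

\begin{lemma}\label{lem:basic}
Let $t\ge1$. The $M_*$-module $J_t$ is free of rank $t^8$. A homogeneous basis specializes at each $\tau\in\HH$ to a basis of the span of the $\theta_\ell(\tau,\cdot)$, and its $q^0$-terms form a basis of $\overline J_t$. Moreover $P_t(-x;w)=P_t(x;-w)$, and
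\begin{gather}
P_t(1;w)=\sum_{\ell\in(L/tL)^w}1,\qquad P_t'(1;w)=\sum_{\ell\in(L/tL)^w}\Bigl(\frac{12\,Q_t(\ell)}t-4\Bigr),\label{eq:one}\\
P_t(\kappa^{-1};w)=\frac{\kappa^4}{t^4}\sum_{\ell\in L/tL}e\Bigl(\frac{nQ(\ell)-(\ell,w\ell)}t\Bigr)\quad\text{if }\kappa\in\HH,\ \kappa+\kappa^{-1}=n\in\{0,\pm1\}.\label{eq:ell}
\end{gather}
\end{lemma}

\begin{proof}
We use the following theorem \cite[Theorem A and \S2.3]{LWZ}; see also \cite[Theorem 3.4]{Ga}. Let $\rho$ be an $r$-dimensional representation of $\SL_2(\ZZ)$ with $\rho(-I)=\pm1$, in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts diagonally with eigenvalues $e(c_i)$, $c_i\in\mathbb Q$. The weakly holomorphic modular forms for $\rho$ whose $i$-th component is $O(q^{c_i})$ form a free $M_*$-module of rank $r$. The weights of a basis add up to $12\sum c_i$, and its determinant is a non-zero constant times $\eta^{24\sum c_i}$.

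Weak Jacobi forms of weight $k$ are the sums $\sum h_\ell\theta_\ell$, where $(h_\ell)$ has weight $k-4$ for the dual Weil representation on $\CC[L/tL]$ and $h_\ell=O(q^{-Q_t(\ell)/t})$. The group $W$ commutes with this representation and preserves $Q_t$. Applying the theorem to each $\CC[L/tL]^\chi$ gives the freeness, the two assertions on bases, and \eqref{eq:one}. The symmetry of $P_t$ expresses the action of $-1\in W$.

The matrix $\left(\begin{smallmatrix}0&-1\\1&n\end{smallmatrix}\right)$ fixes $\tau=\kappa-n$. At this point the operator $\theta(z)\mapsto e(-tQ(z)/\kappa)\theta(z/\kappa)$ multiplies a form of weight $k$ by $\kappa^k$. By the theta transformation formula it sends $\theta_\ell$ to $\kappa^4t^{-4}\sum_{\ell'}e\bigl((nQ(\ell')-(\ell,\ell'))/t\bigr)\theta_{\ell'}$. Composing with $w$ and taking the trace in both bases gives \eqref{eq:ell}.
\end{proof}

Let $A=\CC[a_0,\dots,a_4,b_0,\dots,b_6]$ be the coordinate ring of the space $X$ of pairs
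\[
f=\sum_{i=0}^4a_iu^{4-i}v^i,\qquad g=\sum_{j=0}^6b_ju^{6-j}v^j.
\]
The group $\GL_2$ acts by substitution. Its diagonal torus gives $a_i$ the \emph{bidegree} $(4-i,i)$ and $b_j$ the bidegree $(6-j,j)$. These twelve bidegrees add up to $(31,31)$. Let $U$ be the group of substitutions $u\mapsto u+cv$. We give $J_{k,t}$ the bidegree
\[
(s,t)=(k+5t,\,t).
\]

\begin{theorem}[{Sakai \cite[Theorem 4.17 and Proposition 3.1]{Sa2}}]\label{th:sakai}
There is an isomorphism of bigraded rings $J^W\cong A^U$ under which $E_4=12a_0$ and $E_6=216b_0$.
\end{theorem}

We identify the two rings, so that $\Delta=a_0^3-27b_0^2$. We also need the theta block
\[
\Phi=\prod_{r}\frac{\vartheta(\tau,(r,z))}{\eta(\tau)^3}\in J_{-120,30},
\]
where $\vartheta$ is the odd Jacobi theta function and $r$ runs over the positive roots \cite[\S6]{Wa}. It is anti-invariant under $W$, has bidegree $(30,30)$, and has a non-zero $q^0$-term. Its zeros are simple and lie along the mirrors $(r,z)\in\ZZ+\ZZ\tau$.

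\section{$E_8$ Jacobi forms and binary forms}\label{sec:3}

\subsection{Basic properties}

\begin{lemma}\label{lem:normal}
The ring $J$ is a normal domain, finite over $J^W$. The ideal $\Delta J$ is prime, and $W$ acts faithfully on $J/\Delta J$.
\end{lemma}

\begin{proof}
The normalization of the bigraded domain $J$ is bigraded. A homogeneous element of it is a quotient of Jacobi forms which satisfies a monic equation over $J$. As a meromorphic function of $(q,z)$, $|q|<1$, it is locally bounded and hence holomorphic. So it lies in $J$. Thus $J$ is the integral closure of the normal noetherian ring $J^W$ in a finite Galois extension, and is finite over it. A homogeneous form lies in $\Delta J$ if and only if its $q^0$-term vanishes, so $\Delta J$ is prime. Finally, $W$ acts faithfully on $\overline J_3\cong\CC[L/3L]$.
\end{proof}

By Lemma \ref{lem:basic}, $J$ is flat over $M_*$, and its fibre rings $R$ over the non-zero points of $\Spec M_*$ are as follows. Over $(\lambda^4E_4(\tau),\lambda^6E_6(\tau))$ we have $R=\bigoplus_tH^0(\mathcal L^t)$, where $\mathcal L$ is the theta bundle on the abelian variety $V/(L+\tau L)$. The points of this cone are
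\begin{equation}\label{eq:points}
J_{k,t}\ni\varphi\longmapsto\lambda^k\xi^t\varphi(\tau,z),\qquad z\in V,\ \xi\in\CC.
\end{equation}
Over $(\lambda^4,\lambda^6)$ we have $R=\bigoplus_t\overline J_t$. In both cases we call the point where all elements of positive index vanish the \emph{vertex}.

\begin{lemma}\label{lem:depth}
The module $R^\chi$ has depth $9$ at every closed point of $\Spec R^W$ other than the vertex. It has depth $9$ at the vertex if $\chi\neq\Lambda^iV$ for all $1\le i\le8$. If $\chi=\Lambda^iV$ with $1\le i\le7$ and the fibre has $\Delta\ne0$, then its depth at the vertex is less than $9$.
\end{lemma}

\begin{proof}
If $\Delta\ne0$, the cone is normal, and smooth outside the vertex. For $1\le i\le7$, its local cohomology in degree $i+1$ at the vertex is $\bigoplus_{t\in\ZZ}H^i(\mathcal L^t)=H^i(\mathcal O)\cong\Lambda^iV$. This proves the lemma for these fibres.

For $\Delta=0$ we use a cellular complex of the kind familiar from degenerations of abelian varieties \cite{AN}. For a cell $F$ of the Voronoi tiling, let $\CC[F]=\bigoplus_{t\ge0}\CC[L\cap tF]$. This normal semigroup ring is Cohen--Macaulay of dimension $\dim F+1$ by Hochster's theorem \cite[Theorem 6.3.5]{BH}. Restriction to a face is a surjective ring homomorphism, and translation identifies $\CC[F]$ with $\CC[F+\ell]$ for $\ell\in L$. For the faces $F$ of $\Pi$, the maps $R\subset\CC[\Pi]\to\CC[F]$ respect these identifications. The cell $\Pi$ is the union of the $W$-images of the fundamental alcove \cite[Chapter 21]{CS}, so points of $\Pi$ that are congruent modulo $L$ are $W$-conjugate. Hence $\CC[\Pi]^W\subset R$, and every $\CC[F]$ is finite over $R$.

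The cellular boundary maps give a $W$-equivariant complex of $R$-modules
\[
K_8\to K_7\to\dots\to K_0,\qquad K_j=\bigoplus_{F\bmod L,\ \dim F=j}\CC[F]\otimes\operatorname{or}(F)\otimes\eps,
\]
where $\operatorname{or}(F)$ is the orientation line. In index $t>0$ this complex is the direct sum, over $p\in t^{-1}L/L$, of the complexes spanned by the cells containing $p$. Each of these computes $H_*(\RR^8,\RR^8\setminus p)$, with the sum of the $8$-cells containing $p$ as fundamental cycle. In index $0$ the complex computes the homology of $\RR^8/L$. Therefore $H_8(K)=R$, and $H_j(K)=\Lambda^jV\otimes\eps\cong\Lambda^{8-j}V$ is concentrated in index $0$ for $j<8$.

It follows that $0\to R^\chi\to K_8^\chi\to\dots\to K_0^\chi\to0$ is exact outside the vertex, and everywhere if $\chi\ne\Lambda^iV$ for $1\le i\le 8$. Since $K_j^\chi$ has depth at least $j+1$ at closed points, the depth lemma gives the claim.
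\end{proof}

\subsection{Construction of the ring $B$}
Put $c=a_1/(4a_0)$ and $c'=b_1/(6b_0)$. The group $U$ translates both functions. Hence $A[a_0^{-1}]=J^W[a_0^{-1}][c]$ and $A[b_0^{-1}]=J^W[b_0^{-1}][c']$, and $c-c'\in\Frac J^W$. The field $(\Frac J)(c)$ is Galois over $\Frac A$ with group $W$. We define $B$ to be the integral closure of $A$ in this field, and write $\pi\colon Y=\Spec B\to X$. By Lemma \ref{lem:normal},
\begin{equation}\label{eq:charts}
B[a_0^{-1}]=J[a_0^{-1}][c],\qquad B[b_0^{-1}]=J[b_0^{-1}][c'].
\end{equation}
Being normal, $B$ is the intersection of these two rings. So $B$ is bigraded, $U$ acts on it, and $-1\in W$ acts on $B_{s,t}$ by $(-1)^{s+t}$. Taking norms to $A$ shows that $B_{s,t}=0$ unless $s,t\ge0$.

Let $Z\subset X$ be the closed set of pairs $(\alpha l^4,\beta l^6)$, with $l$ a linear form and $\alpha,\beta\in\CC$. At a point of a chart \eqref{eq:charts} lying over a vertex, the translate of $(f,g)$ with $c=0$, respectively $c'=0$, is $(a_0u^4,b_0u^6)$. So these points map to $Z$.

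Let $Y^*\subset Y$ be the open set of points which have $\Delta\ne0$ and do not lie over a vertex. It is smooth, and \eqref{eq:points} gives local coordinates $\tau,\lambda,z,\xi$ and $c$ or $c'$ on it, with $\xi\neq0$. The only divisor of $Y$ outside $Y^*$ is the prime divisor $\Delta=0$.

\begin{proposition}\label{prop:B}
\begin{enumerate}
\item We have $B^W=A$ and $B^U=J$.
\item The canonical module of $B$ is freely generated by the form
\[
\Omega=\Phi^{-1}\,da_0\wedge\dots\wedge da_4\wedge db_0\wedge\dots\wedge db_6
\]
of bidegree $(1,1)$. On $Y^*$ we have, up to a non-zero constant,
\begin{equation}\label{eq:Omega}
\Omega=\lambda^{-8}\,da_0\wedge db_0\wedge dz_1\wedge\dots\wedge dz_8\wedge\frac{d\xi}\xi\wedge dc.
\end{equation}
\item The action of $\GL_2$ on $A$ extends to $B$. It commutes with $W$ and induces the given bigrading and the given action of $U$.
\end{enumerate}
\end{proposition}

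\begin{proof}
(1) The first equality holds because $A$ is normal. By \eqref{eq:charts}, $B^U=J[a_0^{-1}]\cap J[b_0^{-1}]$, and this equals $J$ because $J$ is free over $M_*$.

(2) By Lemma \ref{lem:normal}, $\pi$ is unramified along $\Delta=0$. An element $w\ne1$ which fixes a divisor of $Y^*$ pointwise is the reflection in a root $r$, and the divisor lies in the mirror of $r$. Conversely, every point of this mirror has a representative with $(r,z)=0$, so it is fixed. Thus $\pi$ has ramification index $2$ along the reduced divisor of $\Phi$ and is unramified along all other divisors. By the Hurwitz formula, $\Omega$ has trivial divisor.

Both sides of \eqref{eq:Omega} are well defined, nowhere vanishing, $U$-invariant forms on $Y^*$ of weight $-4$ and index $1$. Their ratio is therefore a holomorphic function of $(\tau,z)$ without zeros, invariant under the Jacobi group, and so it depends only on $\tau$. By the chain rule it is a rational expression in Jacobi forms and their derivatives, so it is meromorphic at $q=0$. Hence it is constant.

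(3) The element $\Phi^2\in A^U$ has $s=t$, so it is $\SL_2$-invariant. By purity, $\pi$ is \'etale over $\Phi^2\ne0$. Since $\SL_2(\CC)$ is simply connected, its action on this open set lifts uniquely to the covering. The lift is algebraic by Riemann's existence theorem, and it preserves the integral closure $B$. By uniqueness of lifts for connected groups, it commutes with $W$ and with the scalars, and it restricts to the given actions of $U$ and of the diagonal torus of $\SL_2$.
\end{proof}

Thus $J_{k,t}$ is the space of highest weight vectors of weight $(s,t)$ in $B$. By the representation theory of $\GL_2$,
\begin{equation}\label{eq:hw}
J_{k,t}=0\ \text{ if }s<t,\qquad[J_{k,t}]=[B_{s,t}]-[B_{s+1,t-1}]\ \text{ if }s\ge t-1.
\end{equation}
Note that $(a_0,b_0)=(f(1,0),g(1,0))$. Hence the $\SL_2$-translates of the charts \eqref{eq:charts} cover $\pi^{-1}(X\setminus0)$. Moreover, a point over $(f,g)\notin Z$ with $f^3\ne27g^2$ has a translate in $Y^*$.

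\section{The ring of $E_8$ Jacobi forms}\label{sec:4}

Let $\Xi$ be the module of differentials of $A$ over $\CC[a_0,b_0]$. It is free on $da_1,\dots,da_4$, $db_1,\dots,db_6$. The action of $U$ and the grading by the index are generated by the vector fields
\[
\partial_1=\sum_{i\ge1}(5-i)a_{i-1}\partial_{a_i}+\sum_{j\ge1}(7-j)b_{j-1}\partial_{b_j},\qquad
\partial_2=\sum_{i\ge1}ia_i\partial_{a_i}+\sum_{j\ge1}jb_j\partial_{b_j}.
\]
We call a relative differential form \emph{horizontal} if its contractions with $\partial_1$ and $\partial_2$ vanish.

\begin{theorem}\label{th:free}
Let $\chi$ be an irreducible representation of $W$.
\begin{enumerate}
\item If $\chi\ne\Lambda^iV$ for all $1\le i\le7$, then $B^\chi\cong A\otimes F_\chi$ for a representation $F_\chi$ of $\GL_2$ of dimension $\dim\chi$. Hence $J^\chi\cong(A\otimes F_\chi)^U$.
\item If $\chi=\Lambda^iV$ with $1\le i\le7$, then $B^\chi$ is not free. It is isomorphic to the module of horizontal forms in $\Lambda^i\Xi$. Under this isomorphism $J^\chi_{k,t}$ corresponds to the $U$-invariant horizontal forms of weight $k-i$ and index $t$.
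\end{enumerate}
\end{theorem}

We need three lemmas. Let $\mm\subset A$ be the ideal of the origin.

\begin{lemma}\label{lem:locfree}
The $A$-module $B$ is locally free on $X\setminus Z$. The module $B^\chi$ is locally free on $X\setminus0$ if and only if $\chi\ne\Lambda^iV$ for all $1\le i\le7$.
\end{lemma}

\begin{proof}
Anti-invariant elements vanish on the mirrors, so $B^\eps=\Phi A$ is free. For the other $\chi$, equivariance reduces us to the charts \eqref{eq:charts}. There, by flatness, the depth of $B^\chi$ at a closed point is $3$ plus the depth of the fibre module $R^\chi$. Now apply Lemma \ref{lem:depth} and the Auslander--Buchsbaum formula.
\end{proof}

\begin{lemma}\label{lem:L2}
If $h\in B$ lies in a non-trivial isotypic component, then $h\Omega$ is locally square integrable on $\pi^{-1}(X\setminus0)$.
\end{lemma}

\begin{proof}
The isotypic components are $\SL_2$-stable and $\Omega$ is $\SL_2$-invariant. So it suffices to integrate over a compact subset of one of the charts \eqref{eq:charts}. Since $W$ acts trivially on $J_0$, the function $h$ is there a combination, with bounded coefficients, of forms $\varphi\in J_{k,t}$ with $t>0$. We may assume that $h=\varphi$.

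Use \eqref{eq:Omega}, with $\tau$ in the standard fundamental domain and $z$ in a fundamental domain for $L+\tau L$. On the compact set, $|\lambda|^{\pm1}$ and $|c|$ (or $|c'|$) are bounded, and $|\lambda^k\xi^t\varphi(\tau,z)|\le C$ for some $C$. For every $\beta\ne0$,
\[
\int_{|\beta\xi^t|\le C}|\beta\xi^t|^2\,\frac{d\operatorname{Re}\xi\;d\operatorname{Im}\xi}{|\xi|^2}=\frac{\pi C^2}t .
\]
So the integral over $\xi$ is bounded uniformly in the other variables. The integral over $z$ is then $O((\operatorname{Im}\tau)^8)=O\bigl(1+\bigl|\log|a_0^3-27b_0^2|\bigr|^8\bigr)$, which is locally integrable in $(a_0,b_0)$.
\end{proof}

\begin{lemma}\label{lem:vanish}
For every $i$, we have $H^i_\mm(B)_{s,t}=0$ unless $s<0$ and $t<0$.
\end{lemma}

\begin{proof}
This is clear for the summand $A$ of $B$, and it holds for $i\le1$ by normality. For a normal variety $S$, let $\cK_S$ be the direct image of the canonical sheaf of a resolution. Equivalently, $\cK_S$ is the sheaf of locally square integrable rational top forms. The Grauert--Riemenschneider theorem \cite{GR} states that $H^i(S,\cK_S\otimes\mathcal H)=0$ if $S$ is projective, $\mathcal H$ is ample and $i>0$.

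Fix positive integers $e_1,e_2$ and grade $B$ by $e_1s+e_2t$. Adjoin to $A$ a root of degree one of each variable, obtaining a polynomial ring $A'$. The graded ring $B\otimes_AA'$ is free over $B$. Let $B'$ be the normalization of its quotient by a minimal prime. Then $B'$ is a finite graded extension of $B$, generically Galois, and the Galois group preserves degrees. Put $Y'=\Spec B'$ and $S=\Proj B'$. Since $B'$ is finite over $A'$, the sheaf $\mathcal O_S(1)$ is an ample line bundle, and $Y'\setminus0$ is the associated $\CC^\times$-bundle. Therefore
\[
H^i(Y'\setminus0,\cK_{Y'})_n=H^i(S,\cK_S(n))=0\qquad(i>0,\ n>0).
\]
By the description through square integrability, $\cK_Y$ is the Galois invariant part of the direct image of $\cK_{Y'}$. So the same vanishing holds for $\cK_Y$ on $\pi^{-1}(X\setminus 0)$.

Let $\chi$ be non-trivial. By Proposition \ref{prop:B}(2) and Lemma \ref{lem:L2}, the summand $(\pi_*\cK_Y)^{\chi\otimes\eps}$ coincides on $X\setminus0$ with the sheaf of $B^\chi\Omega$. Hence, for $i>0$,
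\[
H_\mm^{i+1}(B^\chi)_{s,t}=H^i(X\setminus0,B^\chi)_{s,t}=0\quad\text{if }e_1(s+1)+e_2(t+1)>0.
\]
If $s\ge0$ or $t\ge0$, this inequality holds for a suitable choice of $e_1,e_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
(1) By Proposition \ref{prop:B}(2), $\Hom_A(B,\omega_A)=B\Omega$, and so $\Hom_A(B^\chi,\omega_A)=B^{\chi\otimes\eps}\Omega$. Let $2\le i\le11$. By local duality, $H^i_\mm(B^\chi)_{s,t}$ is dual to
\[
\Ext_A^{12-i}(B^\chi,\omega_A)_{-s,-t}=H^{12-i}(X\setminus0,B^{\chi\otimes\eps}\Omega)_{-s,-t}=H_\mm^{13-i}(B^{\chi\otimes\eps})_{-s-1,-t-1}.
\]
The first equality holds because $\omega_A$ has depth $12$ and $B^\chi$ is locally free on $X\setminus0$. The integers $s$ and $-s-1$ are not both negative, so these spaces vanish by Lemma \ref{lem:vanish}. Thus the graded module $B^\chi$ has depth $12$ and is free. Its rank is $\dim\chi$ by the normal basis theorem. For $F_\chi$ we take a $\GL_2$-stable complement of $\mm B^\chi$.

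(2) The module is not free by Lemma \ref{lem:locfree}. For its description we follow Solomon's argument \cite{So}. The forms $\lambda^{-1}dz_n$, $1\le n\le8$, are well defined on $Y^*$ as differentials relative to $(a_0,b_0)$. They are $U$-invariant, have weight $-1$ and index $0$, span a copy of $V$, and form a basis of the horizontal $1$-forms on $Y^*$.

We show that they remain a basis at the generic point of $\Delta=0$. By Lemma \ref{lem:basic} there are $\varphi_0,\dots,\varphi_8\in J_3$ of the same weight, with $q^0$-terms $1$ and $\zeta^r+\zeta^{-r}$, where $r$ runs over the simple roots. On $Y^*$ we have $d(\varphi_l/\varphi_0)=\varphi_0^{-2}\sum_n\psi_{ln}\,\lambda^{-1}dz_n$ with
\[
\psi_{ln}=\varphi_0\,\partial_{z_n}\varphi_l-\varphi_l\,\partial_{z_n}\varphi_0\in J,\qquad\det(\psi_{ln})\notin\Delta J .
\]
So the $\lambda^{-1}dz_n$ are rational, and regular at that generic point. By \eqref{eq:Omega} they form, together with $d\varphi_0$ and $dc$, a basis of the relative $1$-forms there. Hence they form a basis of the horizontal ones.

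Outside codimension two, $B\otimes\Lambda^iV$ is therefore the module of horizontal $i$-forms on $Y$. At a general point of a mirror, $\pi$ has the form $(x_1,x_2,\dots)\mapsto(x_1^2,x_2,\dots)$, with $a_0,b_0$ among the unchanged coordinates. So the $W$-invariant relative forms on $Y$ are the pull-backs of those on $X$, outside codimension two. Both modules in (2) are reflexive, and the isomorphism follows.
\end{proof}

\section{The weights of the generators}\label{sec:5}

For a root system $\Sigma$, let $S_\Sigma(x)$ be the class function $w\mapsto1/\det(1-xw)$ on its Weyl group. Define a power series with virtual characters of $W$ as coefficients by
\begin{align*}
C_t(x)=S_{E_8}(x)&-x^{2t-1}(1+x^2+x^4)\Ind_{W(E_7)\times W(A_1)}^W\bigl(S_{E_7}(x)\boxtimes\eps S_{A_1}(x^3)\bigr)\\
&+x^{3t-2}(1+x+x^2+x^3)(1+x^3)\Ind_{W(E_6)\times W(A_2)}^W\bigl(S_{E_6}(x)\boxtimes\eps S_{A_2}(x^2)\bigr).
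\end{align*}

\begin{theorem}\label{th:weights}
Let $t\ge1$ and $w\in W$. Then $P_t(x;w)$ has degree at most $4t$, and it agrees with
\[
\tfrac12\bigl(C_t(x;w)+C_t(-x;-w)\bigr)
\]
in all degrees $d\le4t-9$. These properties and the identities of Lemma \ref{lem:basic} determine $P_t$.
\end{theorem}

\subsection{Fixed points}
We let $\alpha$ run over the bidegrees of the twelve variables of $A$. They lie on the nine rays spanned by
\[
(\mu_j,\nu_j)=(1,0),(5,1),(3,1),(2,1),(1,1),(1,2),(1,3),(1,5),(0,1),\qquad j=0,\dots,8 .
\]
Put $m_j(s,t)=\mu_jt-\nu_js$. This linear form is negative on the earlier rays and positive on the later ones. It defines an action of $\CC^\times$ on $Y$ and on $X$. Let $X_j$ be the fixed subspace in $X$. For $1\le j\le7$ we have $X_j\cap Z=\{0\}$, and we fix a point $p\in X_j$ with $f^3\ne27g^2$. The fibre $B(p)=B/\mm_pB$ is graded by $m_j$.

\begin{lemma}\label{lem:local}
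Let $1\le j\le7$. There are a root subsystem of $E_8$ with irreducible components $\Sigma_i$, and integers $c_i$, such that the graded character of $B(p)$ is
\begin{equation}\label{eq:fibre}
\Ind_{\prod W(\Sigma_i)}^W\ \prod_i\Bigl(S_{\Sigma_i}(x^{c_i})\prod_{d}(1-x^{c_id})\Bigr),
\end{equation}
where $d$ runs over the degrees of the basic invariants of $W(\Sigma_i)$. Every degree $n$ occurring in $B(p)$ satisfies
\begin{equation}\label{eq:ineq}
n+\sum_{m_j(\alpha)<0}|m_j(\alpha)|\ge2 .
\end{equation}
The pairs $(\Sigma_i,c_i)$ are $(E_8,1)$ for $j=1$; $(E_7,1),(A_1,-3)$ for $j=2$; and $(E_6,1),(A_2,-2)$ for $j=3$.
\end{lemma}

\begin{proof}
Let $\tilde p\in Y$ lie over $p$. It is fixed by $\CC^\times$ and has an $\SL_2$-translate in $Y^*$. So $Y$ is smooth at $\tilde p$, and the cotangent space is $V\oplus\CC^4$ as a representation of the stabilizer $W_{\tilde p}$. We linearize the action of $W_{\tilde p}\times\CC^\times$ on the completed local ring. The quotient $X$ is smooth, so $W_{\tilde p}$ is generated by reflections, by the Shephard--Todd theorem. Thus $W_{\tilde p}=\prod W(\Sigma_i)$. By Schur's lemma $\CC^\times$ acts on the reflection representation of $W(\Sigma_i)$ with a single weight $c_i$. The fibre $B(p)$ is induced from the coinvariant algebra of $W_{\tilde p}$, which gives \eqref{eq:fibre}.

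The weights $m_j(\alpha)$ of the cotangent space at $p$ consist of the numbers $c_id$ and the weights of the $W_{\tilde p}$-fixed cotangent vectors at $\tilde p$. The latter include $\pm(\mu_j+\nu_j)$. Indeed, the two root subgroups of $\SL_2$ commute with $W$, and they do not fix $p$ because $p\notin Z$.

Let $N_i$ be the number of positive roots of $\Sigma_i$ and $h_i$ its Coxeter number. Then $N_i=\frac{h_i}{h_i+2}\sum_dd$. The least degree in $B(p)$ is $\sum_{c_i<0}c_iN_i$, so the left side of \eqref{eq:ineq} is at least $\mu_j+\nu_j\ge2$.

Near $\tilde p$, the function $\Phi$ is a unit times the product of the positive roots of the $\Sigma_i$. Hence $\sum c_iN_i=m_j(30,30)$. For $j\le 3$, the non-zero numbers $c_id$ are distinct entries of the following lists, which give the $m_j(\alpha)$ other than $0$ and $\pm(\mu_j+\nu_j)$.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|l|l|c|c|}
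\hline
j&\text{negative}&\text{positive}&\text{sum of positive}&m_j(30,30)\\\hline
1&-4&2,8,12,14,18,20,24,30&128&120\\
2&-6,-2&2,6,8,10,12,14,18&70&60\\
3&-6,-4,-1&2,5,6,8,9,12&42&30\\\hline
\end{array}
\]
Comparing the last two columns, some component with $c_i>0$ has $h_i\ge30$, $12$, $5$ respectively. Both $2c_i$ and $h_ic_i$ are in the list, which forces $c_i=1$. No list contains $3$ or $4$, so this component is of type $E$. Its degrees show that it is $E_8$, $E_7$, $E_6$ respectively. The other components have total rank at most $0$, $1$, $2$ and contribute $0$, $-3$, $-6$ to $\sum c_iN_i$. For $j=2$ this gives $(A_1,-3)$. For $j=3$, components of type $A_1$ would contribute at least $-3-2=-5$, so we obtain $(A_2,-2)$.
\end{proof}

The subsystems $E_7+A_1$ and $E_6+A_2$ are unique up to $W$-conjugacy.

\subsection{Proof of Theorem \ref{th:weights}}
The bound on the degree is the first part of \eqref{eq:hw}. The characters of $W$ are real, so Lemma \ref{lem:basic} determines $P_t$ modulo $(1-x^4)(1-x^6)$. Hence it determines the coefficients in the nine degrees $4t-8,\dots,4t$ once the others are known. It remains to compute $G_{k,t}$ for $k\ge-4t+9$.

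\emph{Step 1: decomposition of the Hilbert series.} Write $y^{(s,t)}=y_1^sy_2^t$. A finite bigraded $W$-equivariant free resolution of $B$ over $A$ gives
\[
H:=\sum_{s,t}[B_{s,t}]\,y^{(s,t)}=\frac N{D_0\cdots D_8},\qquad D_j=\prod_{m_j(\alpha)=0}(1-y^\alpha),
\]
where $N$ is a polynomial. Let $D_j^+$ and $D_j^-$ be the expansions of $1/D_j$ obtained from
\[
\frac1{1-y^\alpha}=\sum_{n\ge0}y^{n\alpha}\qquad\text{and}\qquad\frac1{1-y^\alpha}=-\sum_{n<0}y^{n\alpha}
\]
respectively. The series $H^-=N\prod_jD_j^-$ is the alternating sum of the characters of the $H^i_\mm(B)$, since both expressions are additive and they agree for free modules. By Lemma \ref{lem:vanish}, $H^-$ is supported in $s,t\le-1$. Multiplying by $\prod D_j$ shows that $N$ is supported in $s,t\le30$.

Changing one expansion at a time, we obtain
\[
H=H^-+\sum_{j=0}^8T_j,\qquad T_j=N\,(D_j^+-D_j^-)\prod_{i<j}D_i^-\prod_{i>j}D_i^+ .
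\]
The product $T_j$ is well defined: the factor $D_j^+-D_j^-$ is supported on $m_j=0$, and the product of the others has only finitely many terms with $m_j$ below any bound. Note that $D_j(D_j^+-D_j^-)=0$.

\emph{Step 2: the terms with $j\ge4$.} We claim that
\begin{equation}\label{eq:region}
H=T_0+T_1+T_2+T_3\quad\text{in the region }s\ge0,\ 0\le t\le s+1 .
\end{equation}
The series $H^-$ vanishes in this region. So does $T_8$, which is supported in $s\le30-31$.

Let $1\le j\le7$. The restriction of the resolution to $X_j$ splits according to the value $n$ of $m_j$. The summand with value $n$ has Euler characteristic $N^{(n)}/D_j$, where $N^{(n)}$ is the part of $N$ on which $m_j=n$. By Lemma \ref{lem:locfree}, on the connected set $X_j\setminus0$ this summand resolves a vector bundle with fibre $B(p)_n$. This has two consequences.
\begin{enumerate}
\item[(a)] The substitution $y^\beta\mapsto x^{m_j(\beta)}$ turns $N$ into \eqref{eq:fibre}.
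\item[(b)] If $B(p)_n=0$, the summand has homology of finite length. Then $D_j$ divides $N^{(n)}$, and $N^{(n)}$ does not contribute to $T_j$.
\end{enumerate}
By (b) and \eqref{eq:ineq}, $T_j$ is supported in $m_j\ge2$. For $4\le j\le7$ we have $m_j=t-\nu_js\le1$ in our region. This proves \eqref{eq:region}.

\emph{Step 3: the remaining terms.} Put $\Theta=(1-y_1^{-1}y_2)D_0$, where $D_0=(1-y_1^4)(1-y_1^6)$. Let $t\ge1$ and $k\ge-4t+9$, so that $s-10\ge t-1$. By \eqref{eq:hw} and the freeness of $J_t$, the coefficient of $\Theta H$ at $(s,t)$ is $[G_{k,t}]$. It involves only coefficients of $H$ in the region \eqref{eq:region}. Since $\Theta T_0=0$, it equals the coefficient of $\Theta(T_1+T_2+T_3)$.

For $j=1,2,3$ we have $D_j^+-D_j^-=\sum_{n\in\ZZ}y^{n\alpha_j}$ with $\alpha_j=(5,1),(3,1),(4,2)$. Multiplication by this series adds up coefficients over the coset $(s,t)+\ZZ\alpha_j$. This coset consists of the points with the same value of $m_j$ and the same parity of $s+t$. All $\alpha$ and all exponents of $\Theta$ have even total degree, so the parity is detected by the action of $-1\in W$. Thus the coefficient of $\Theta T_j$ at $(s,t)$ is the part, on which $-1$ acts by $(-1)^k$, of the coefficient of $x^{m_j(s,t)}$ in the Laurent expansion at $x=0$ of
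\[
\frac{\Theta N}{\prod_{i\ne j}D_i}\bigg|_{y^\beta\mapsto x^{m_j(\beta)}} .
\]
Here $\Theta$ becomes $(1-x^{\mu_j+\nu_j})(1-x^{-4})(1-x^{-6})$. By (a), Lemma \ref{lem:local} and the table, the three functions are
\begin{gather*}
S_{E_8}(x),\qquad\frac{1-x^{-6}}{1-x^{-2}}\Ind\bigl(S_{E_7}(x)\boxtimes S_{A_1}(x^{-3})\bigr),\\
\frac{(1-x^{-4})(1-x^{-6})}{(1-x^{-1})(1-x^{-3})}\Ind\bigl(S_{E_6}(x)\boxtimes S_{A_2}(x^{-2})\bigr).
\end{gather*}
Finally $S_\Sigma(x^{-1})=(-x)^{\operatorname{rank}\Sigma}\eps S_\Sigma(x)$, and $m_j(s,t)=-k,\ -k-2t,\ -k-3t$ for $j=1,2,3$. Hence $[G_{k,t}]$ is the part of the coefficient of $x^{-k}$ in $C_t$ on which $-1$ acts by $(-1)^k$. This is the assertion. \qed

\subsection{Proof of Theorem \ref{th:B}}
Take $w=1$ in Theorem \ref{th:weights}. The first two terms of $C_t$ are unchanged by $(x,w)\mapsto(-x,-w)$. The third vanishes at $w=-1$, because $-1\notin W(E_6)\times W(A_2)$. The two subgroups have indices $120$ and $2240$, and we obtain \eqref{eq:num}.

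The quadratic module $L/tL$ is a sum of four hyperbolic planes, so $t^{-4}\sum_\ell e(aQ(\ell)/t)=\gcd(a,t)^4$. With Lemma \ref{lem:basic} this gives the values at the roots of unity. By the same lemma, the derivative of $x^4p_t(x)$ at $-1$ is $-\frac{12}t\sum_{2\ell=0}Q_t(\ell)$. This vanishes for odd $t$. For even $t$ it equals $-3t(120+2\cdot135)=-1170t$, because $L/2L$ has $120$ classes with $Q_2=1$ and $135$ classes with $Q_2=2$. The nine conditions determine $p_t$ modulo a polynomial of degree nine with non-zero constant term, and hence determine the nine missing coefficients. \qed

\subsection{Further remarks}

\begin{remark}
For $t\ge4$, Theorem \ref{th:weights} gives $G_{-d,t}\cong\Sym^dV$ for $0\le d\le2t-2$, and shows that this fails for $d=2t-1$. By the case $j=1$ of Lemma \ref{lem:local}, the character of $F_\chi$ at $(y_1,y_2)=(x^{-1},x^5)$ is the fake degree of $\chi$, that is, its graded multiplicity in Chevalley's coinvariant algebra.
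\end{remark}

\begin{remark}
The multiplicity of the trivial character in $P_t(1)$ is Wang's rank $r(t)$. Put $\delta_\Sigma=\prod_d(1-x^d)$, where $d$ runs over the degrees of $W(\Sigma)$. By Frobenius reciprocity, for even $d\le4t-9$ the number of Weyl invariant generators of weight $-d$ is the coefficient of $x^d$ in
\[
\frac1{\delta_{E_8}}-\frac{x^{2t+2}}{(1-x^2)\delta_{E_7}}+\frac{x^{3t+4}}{(1-x)(1-x^3)\delta_{E_6}} .
\]
For $t=13$ and $d=28,30,\dots,42$ this gives $16,18,22,23,26,28,29,28$, in agreement with the computer calculation in \cite[\S4]{SW}.
\end{remark}

\begin{remark}
By Theorem \ref{th:B}, as $t\to\infty$ the distribution of $-k/t$ over the $t^8$ generators converges. The limit has density
\[
\frac1{7!}\bigl(x^7-120\max(x-2,0)^7+2240\max(x-3,0)^7\bigr)
\]
on $[0,4]$, together with an atom of mass $17/210$ at $4$. So a positive proportion of the generators have weight between $-4t$ and $-4t+8$. The mean of the limit is $929/270$, and by \eqref{eq:one} it must equal $6\int_\Pi(v,v)\,dv$. This recovers the normalized second moment $929/12960$ of the Voronoi cell of $E_8$ \cite[Chapter 21]{CS}, and is an independent check of \eqref{eq:num}.
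\end{remark}

\end{document}
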